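\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Growth of homomorphism spaces]{The Growth of Homomorphism Spaces between Specht Modules for Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_p(n)$ be the largest dimension of a homomorphism space between two Specht modules for $\Sigma_n$ in characteristic $p$. We prove that $\log h_p(n)$ has order $n/p$, uniformly in $n$ and $p$, once $n/p$ exceeds an absolute constant. For odd $p$ the upper bound is $h_p(n)\le 4^{n/p}$. Thus dimension at least $k$ first occurs in degree of order $p\log k$. Every $k$ also occurs exactly, in every positive characteristic. For fixed $p$ and almost all $k$ it first does so in degree of order $(\log k)^2$. The same results hold for Weyl modules. The proofs use a divisibility condition on the branching rule, together with the Cartier operator.
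\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p>0$, and let $h_p(n)$ be the maximum of $\dim\Hom_{F\Sigma_n}(S^\lambda,S^\mu)$ over all partitions $\lambda,\mu$ of $n$. The first examples with $h_p(n)>1$ for odd $p$ are due to Dodge \cite{Dodge}. From the work of Chuang and Tan \cite{CT} on Rouquier blocks he obtained a space of dimension exactly $k$ whenever $p>k(k+1)/2+1$. His degree $n$ is of order at least $k^{12}$. Lyle \cite{Lyle} found spaces of dimension at least two in every positive characteristic, and glued them by row removal to show that $h_p(n)$ is unbounded for fixed $p$. Gluing $r$ of her examples gives dimension at least $2^r$ in degree of order $pr^2$, so that $\log h_p(n)$ is at least of order $\sqrt{n/p}$. Maliakas and Stergiopoulou \cite{MS} gave further examples in which one partition has two parts. On the other side, the spaces between Weyl modules for $\GL_3$ are at most one-dimensional \cite{CoxP,MS2}. For arbitrary partitions the standard upper bound is a number of semistandard tableaux, and the logarithm of this number can have order $n\log n$.

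We determine the true order of growth in both $n$ and $p$. Theorem \ref{main} states that, for every odd prime $p$ and every $n$,
\[
 \frac{n}{10p}-4\sqrt{\frac np}\ \le\ \log_2 h_p(n)\ \le\ \frac{2n}{p}.
\]
The same holds for Weyl modules at every prime, and for Specht modules at $p=2$ with the upper bound doubled. Theorem \ref{exact} removes the restriction on $p$ from Dodge's theorem, and reduces the degree to the best possible order for fixed $p$ and almost all $k$.

The main new ingredient is the upper bound, which is proved in Section 3. Sections 4 to 6 construct examples that match it. As in Dodge's work, their dimensions come from Littlewood--Richardson coefficients. We do not use Rouquier blocks, since the formulas of \cite{CT} require the weight to be less than $p$.

\section{Preliminaries}

Extending the field does not change any dimension, so we take $F$ algebraically closed. We write $\ell(\lambda)$ for the number of non-zero parts of $\lambda$, $\lambda'$ for its conjugate, and $\bar\lambda=(\lambda_2,\lambda_3,\dots)$. All congruences are modulo $p$, and sequences are compared entry by entry. Specht modules are those of \cite{James}, and $c(\alpha;\xi,\eta)$ is a Littlewood--Richardson coefficient.

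Let $V$ have an ordered basis $e_1,\dots,e_N$, let $G=\GL(V)$, and let $B$ be the lower triangular subgroup. Write $\Delta(\lambda)$ for the Weyl module and $\nabla(\lambda)$ for its contravariant dual. Put
\[
 d(\lambda,\mu)=\dim\Hom_G(\nabla(\lambda),\nabla(\mu))=\dim\Hom_G(\Delta(\mu),\Delta(\lambda)).
\]
This does not depend on $N\ge\ell(\lambda),\ell(\mu)$, and we always take $N$ large. A \emph{$\mu$-functional} on a $G$-module $M$ is a linear form $\phi$ with $\phi(gm)=\mu(g)\phi(m)$ for $g\in B$. By Frobenius reciprocity these correspond to homomorphisms $M\to\nabla(\mu)$. A \emph{maximal vector} is a weight vector fixed by the upper unitriangular group. We use the following known facts.

\begin{enumerate}
\item[(F1)] We have $d(\lambda,\mu)\le\dim\Hom_{F\Sigma_n}(S^\lambda,S^\mu)$, with equality if $p$ is odd \cite[3.7]{CL} or $\lambda$ is $2$-regular. (In the last case the Schur functor is bijective on maps from $\nabla(\lambda)$ to a tensor product of symmetric powers, by \cite[13.14]{James}, and $\nabla(\mu)$ is the kernel of a map between sums of such products.) In particular, if $d(\lambda,\mu)\ne0$ then $\lambda$ and $\mu$ have the same $p$-core.

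\item[(F2)] We have $d(\lambda,\mu)=d(\mu',\lambda')$ \cite[\S3]{Don1}. If $\lambda_1=\mu_1$ then $d(\lambda,\mu)=d(\bar\lambda,\bar\mu)$ \cite{LM}.

\item[(F3)] A good filtration is one whose factors are modules $\nabla(\nu)$. The class of modules with a good filtration is closed under tensor products, summands and restriction to Levi subgroups, and taking fixed points is exact on it \cite[II.4]{Jan}.

\item[(F4)] List the partitions of $m$ in increasing lexicographic order as $\nu^1,\nu^2,\dots$. For a polynomial module $X$ of degree $m$, let $X_r$ be the largest submodule whose composition factors have highest weights among $\nu^1,\dots,\nu^r$. If $X$ has a good filtration, then $X_r/X_{r-1}$ is a direct sum of copies of $\nabla(\nu^r)$ \cite[Appendix]{Don2}. A non-zero maximal vector of weight $\nu^r$ lies in $X_r$ and not in $X_{r-1}$.
\end{enumerate}

We also need a second group $K=\GL(W)=\GL_t$. Put $\rho=(t-1,\dots,1,0)$ and $\one=(1,\dots,1)$, and write $M^{[1]}$ for a Frobenius twist. Let
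\[
 R(V)=S(W\otimes V)=F[x_{ij}:1\le i\le t,\ 1\le j\le N],
\]
and let $[j_1,\dots,j_r]$ be the minor of $(x_{ij})$ on rows $1,\dots,r$ and columns $j_1,\dots,j_r$.

\begin{enumerate}
\item[(F5)] Each homogeneous component of $R(V)$ has a good filtration over $K$. If $\ell(\lambda)\le t$, then $\Hom_K(\Delta(\lambda),R(V))$, the space of maximal vectors of weight $\lambda$ for $K$, is the $G$-module $\nabla(\lambda)$. It is spanned by the products having $\lambda_r-\lambda_{r+1}$ factors $[j_1,\dots,j_r]$ for each $r$ \cite{DEP}.

\item[(F6)] If $\zeta=(p-1)\rho+m\one$ and $\nu$ is dominant for $K$, then $\Delta(\zeta+p\nu)\cong\Delta(\zeta)\otimes\Delta(\nu)^{[1]}$, and likewise for $\nabla$. The Steinberg module $\Delta(\zeta)=\nabla(\zeta)$ is simple over the Frobenius kernel \cite[II.3.18--19]{Jan}.
\end{enumerate}

\section{Branching Filtrations}

Say that $\nu$ \emph{interlaces} $\lambda$ if $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$. In that case put
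\[
 s_i=i+\sum_{r\le i}(\lambda_r-\nu_r),
\]
and call $i$ a \emph{break} if $\nu_i>\lambda_{i+1}$. Let $\cA(\lambda,b)$ be the set of $\nu$ interlacing $\lambda$ such that $|\nu|=|\lambda|-b$ and $p$ divides $s_i$ at every break $i$. We show that the other factors in the branching rule contribute no homomorphisms. When $\lambda$ has one row, this condition is part of James's criterion \cite[24.4]{James}.

\begin{lemma}\label{row}
For partitions $\lambda,\mu$ of $n\geq1$,
\[
 d(\lambda,\mu)\le\sum_{\nu\in\cA(\lambda,\mu_1)}d(\nu,\bar\mu).
\]
\end{lemma}

\begin{proof}
In this proof number the basis of $V$ from $0$, so that $V=Fe_0\oplus V'$. Put $H=\GL(V')$ and $b=\mu_1$. Realize $\nabla(\lambda)$ as in (F5), and let $M^m$ be its part of degree $m$ in the variables $x_{i0}$. By (F3) and the classical branching rule, the $H$-module $M^m$ has a good filtration with one factor $\nabla(\nu)$ for each $\nu\vdash n-m$ interlacing $\lambda$.

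The matrix unit $E_{j0}$ acts as the derivation $\sum_i x_{ij}\,\partial/\partial x_{i0}$. Define an $H$-homomorphism
\[
 \delta:M^{b+1}\otimes V'\longrightarrow M^b,\qquad f\otimes e_j\longmapsto E_{j0}f .
\]
A $\mu$-functional on $\nabla(\lambda)$ is determined by its restriction to $M^b$. This restriction is a $\bar\mu$-functional for $H$ and vanishes on $\im\delta$. Hence
\begin{equation}\label{coker}
 d(\lambda,\mu)\le\dim\Hom_H(M^b/\im\delta,\nabla(\bar\mu)).
\end{equation}

Put $A_r=[1,\dots,r]$ and $C_r=[1,\dots,r-1,0]$. For $\nu\vdash n-b$ interlacing $\lambda$, the product
\[
 f_\nu=\prod_r A_r^{\nu_r-\lambda_{r+1}}C_r^{\lambda_r-\nu_r}\in M^b
\]
is a non-zero maximal vector of weight $\nu$ for $H$. Suppose that $i$ is a break, so that $f_\nu=gA_i$ with $g$ a product of minors. Let $A_{i,j}$ be the minor $A_i$ with column $j$ replaced by column $0$, and put
\[
 z=\sum_{j=1}^i gA_{i,j}\otimes e_j\in M^{b+1}\otimes V'.
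\]
The element $\sum_jA_{i,j}\otimes e_j$ is the image of $e_1\wedge\dots\wedge e_i$ under an $H$-homomorphism, namely comultiplication followed by exterior multiplication by $e_0$, up to sign. So $z$ is a maximal vector of weight $\nu$.

Since $E_{j0}A_{i,j}=A_i$, we have $\delta(z)=i\,gA_i+D(g)$, where $D$ is the derivation $\sum_{j=1}^iA_{i,j}E_{j0}$. Clearly $D(A_r)=0$, and
\[
 D(C_r)=\sum_{j=1}^iA_{i,j}\,[1,\dots,r-1,j]=
 \begin{cases}A_iC_r&\text{if }r\le i,\\ 0&\text{if }r>i.\end{cases}
\]
The first case follows from Cramer's rule, which gives $\sum_jA_{i,j}x_{mj}=A_ix_{m0}$ for $m\le i$. In the second case each minor has a repeated column. Therefore
\[
 \delta(z)=s_if_\nu .
\]

Both the source and the target of $\delta$ have good filtrations, and $\delta$ respects the filtrations in (F4). Suppose that $\nu=\nu^r$ interlaces $\lambda$ but is not in $\cA(\lambda,b)$. Choosing a break with $s_i\not\equiv0$, we see that $\delta$ induces a non-zero map from a direct sum of copies of $\nabla(\nu)$ to $M^b_r/M^b_{r-1}\cong\nabla(\nu)$. The endomorphisms of $\nabla(\nu)$ are scalars, so this map is onto. Thus $M^b_r\subseteq M^b_{r-1}+\im\delta$.

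It follows that $M^b/\im\delta$ has a filtration whose factors are quotients of the modules $\nabla(\nu)$ with $\nu\in\cA(\lambda,b)$, each used at most once. Now apply \eqref{coker}.
\end{proof}

\begin{lemma}\label{count}
If $a=\ell(\lambda)$, then $|\cA(\lambda,b)|\le2^{\lfloor(a+b)/p\rfloor}$.
\end{lemma}

\begin{proof}
For $\nu\in\cA(\lambda,b)$ we have $0=s_0<s_1<\dots<s_a=a+b$. So $T=\{s_i: i\text{ is a break}\}$ is a set of multiples of $p$ in $[1,a+b]$. We have
\[
 s_i\le s_{i-1}+1+\lambda_i-\lambda_{i+1},
\]
with equality exactly when $i$ is not a break. Hence $s_i$ is the smaller of the right side and the least element of $T\cup\{\infty\}$ exceeding $s_{i-1}$. Thus $T$ determines $\nu$.
\end{proof}

The count in Lemma \ref{count} is small in comparison with the number $b$ of nodes removed only if $a$ is not much larger than $b$. Conjugation lets us arrange this at every step.

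\begin{theorem}\label{upper}
For every prime $p$ and all $\lambda,\mu\vdash n$, we have $d(\lambda,\mu)\le4^{n/p}$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Put $a=\ell(\lambda)$ and $b=\mu_1$. Replacing $(\lambda,\mu)$ by $(\mu',\lambda')$ interchanges $a$ and $b$, so by (F2) we may assume $a\le b$. Lemmas \ref{row} and \ref{count} then give
\[
 d(\lambda,\mu)\le2^{2b/p}\,4^{(n-b)/p}=4^{n/p}.\qedhere
\]
\end{proof}

By (F1) this bounds homomorphisms between Specht modules when $p$ is odd. The remaining prime needs its own argument.

\begin{lemma}\label{two}
Over any field, $\dim\Hom_{F\Sigma_n}(S^\lambda,S^\mu)\le4^n$.
\end{lemma}

\begin{proof}
The dual of $S^\lambda$ is $S^{\lambda'}\otimes\operatorname{sgn}$ \cite[8.15]{James}, so again we may assume $a=\ell(\lambda)\le b=\mu_1$. Expanding a polytabloid along its first row embeds $S^\mu$ in the module induced from the $(\Sigma_{n-b}\times\Sigma_b)$-module $S^{\bar\mu}\boxtimes F$. The restriction of $S^\lambda$ to this subgroup has a filtration with one factor $S^\nu\boxtimes S^{\lambda/\nu}$ for each $\nu\subseteq\lambda$ of size $n-b$ \cite[3.1]{JP}. A skew Specht module is cyclic, so its space of coinvariants has dimension at most one. Hence
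\[
 \dim\Hom(S^\lambda,S^\mu)\le\sum_\nu\dim\Hom(S^\nu,S^{\bar\mu}).
\]
There are at most $\binom{a+b-1}{b}\le4^b$ terms, and induction finishes the proof.
\end{proof}

\section{Spaced Partitions}

Call $\kappa$ \emph{spaced} if $\kappa_i-\kappa_{i+1}\equiv-1$ for all $i<\ell(\kappa)$. Divide its columns, from the left, into groups of $p-1$. Let $a_{ij}$ be the number of nodes in row $i$ and group $j$. Consecutive non-zero rows differ by at least $p-1$, so
\begin{equation}\label{full}
 a_{ij}>0\quad\Longrightarrow\quad a_{i'j}=a_{ij'}=p-1\ \text{ for all }i'<i,\ j'<j.
\end{equation}
Define the partition $\sigma(\kappa)$ by $\sigma(\kappa)_j=\sum_ia_{ij}$. This construction is modelled on Xu's form of the Mullineux algorithm \cite{Xu}. Let $I$ be the ideal of $R(V)$ generated by the $x_{ij}^p$. It is stable under $K\times G$.

\begin{lemma}\label{theta}
Let $\kappa$ be spaced, with $\ell(\kappa)\le t$. There is a $K$-homomorphism $\theta$ from $R(V)$ to the $K$-module $\nabla(\kappa)$ such that
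\begin{enumerate}
\item $\theta(I)=0$;
\item $\theta(gf)=\sigma(\kappa)(g)\,\theta(f)$ for $g\in B$;
\item $\theta$ is non-zero on the maximal vectors of weight $\kappa$ for $K$.
\end{enumerate}
In particular $d(\kappa,\sigma(\kappa))\neq0$.
\end{lemma}

\begin{proof}
Let $\vartheta(f)$ be the coefficient in $f$ of the monomial $u=\prod x_{ij}^{a_{ij}}$. Then $\vartheta(I)=0$. The lower unitriangular subgroup of $G$ is generated by the substitutions $x_{ij}\mapsto x_{ij}+cx_{ij'}$ (for all $i$), where $j<j'$ and $c\in F$. If such a substitution produced $u$ from a different monomial outside $I$, then $a_{ij'}>0$ and $a_{ij}<p-1$ for some $i$. This contradicts \eqref{full}. So $\vartheta$ is a $\sigma(\kappa)$-functional for $G$. In the same way it is a $\kappa$-functional for $K$. The corresponding map $\theta$ satisfies (1) and (2).

For a node $(i,m)$ of $\kappa$ put $j(i,m)=\lceil(\kappa_i+1-m)/(p-1)\rceil$. This strictly decreases down each column. Consider
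\[
 f=\prod_m\,[j(1,m),\dots,j(\kappa'_m,m)].
\]
The product of the diagonal terms of these minors is $u$. Give $x_{ij}$ the degree $ij$. By the rearrangement inequality, the diagonal term is the unique term of least degree in each minor. Hence $\vartheta(f)=1$, which proves (3). The last assertion follows from (F5).
\end{proof}

\begin{lemma}\label{spaced}
If $\kappa$ and $\nu$ are spaced, then $d(\nu,\sigma(\kappa))$ is $1$ for $\nu=\kappa$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $d(\nu,\sigma(\kappa))\ne0$. We show by induction on $|\kappa|$ that $\nu=\kappa$ and that the dimension is one. The empty partition is trivial, so let $\ell=\ell(\kappa)\ge1$ and $m=\ell(\nu)$. By Lemma \ref{theta} and (F1), $\nu$ and $\kappa$ have the same size and $p$-core. Display both on an abacus with $\max(\ell,m)$ beads. The longer partition has all its beads on one runner, and therefore so does the other. Hence $\nu\equiv\kappa$ and $|\ell-m|\le1$.

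Put $a_i=\min(\kappa_i,p-1)$ and $b=\sum a_i=\sigma(\kappa)_1$. Let $\tau\in\cA(\nu,b)$ and $k_i=\nu_i-\tau_i$. For $i<m$, either $i$ is a break or $k_i=\nu_i-\nu_{i+1}\equiv-1$. Induction on $i$ shows that $k_i\equiv-1$ for all $i<m$. Likewise $k_m\equiv-1$ unless $\tau_m=0$. It follows that $\tau$ is spaced.

Suppose that $\ell=m+1$. Then $\kappa_\ell$ is a positive multiple of $p$, so $b\equiv-\ell$. But $\nu_m\equiv\kappa_m\equiv-1$, so $k_m\equiv-1$ in any case, and $b\equiv-m$. This is a contradiction. Thus $\ell\le m$.

For $i<m$ we have $k_i\ge p-1\ge a_i$. If $\ell<m$ then $a_m=0$. If $\ell=m$ then $k_m\equiv a_m$, because $\sum k_i=\sum a_i$ and $k_i\equiv a_i$ for $i<m$. In both cases $k_m\ge a_m$. Equality of the sums now forces $k_i=a_i$ for all $i$.

So $\tau=\nu-a$ is the only possibility. The partition $\kappa-a$ is spaced, and Lemma \ref{row} gives $d(\nu,\sigma(\kappa))\le d(\nu-a,\sigma(\kappa-a))$. The result follows by induction.
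\end{proof}

\section{Tensor Products and the Cartier Operator}

Let $\xi,\eta,\alpha$ be partitions with at most $t$ parts and with $|\alpha|=|\xi|+|\eta|$. Put
\begin{gather*}
 \zeta^j=(p-1)\rho+(t-j)(p-1)\one\quad(0\le j\le t),\\
 \gamma=\xi+\eta_1\one,\qquad \beta=(\eta_1-\eta_t,\dots,\eta_1-\eta_2,0),\qquad \kappa=\zeta^t+p\beta .
\end{gather*}
Then $\kappa$ is spaced. Write $\sigma=\sigma(\kappa)$, so that $\sigma_1\le t(p-1)$. Define
\begin{equation}\label{pair}
 \lambda=\zeta^0+p\gamma,\qquad
 \mu=\bigl(t(p-1)+p\alpha_1,\ \dots,\ t(p-1)+p\alpha_t,\ \sigma_1,\sigma_2,\dots\bigr).
\end{equation}
The parts of $\lambda$ are distinct, and both $\lambda$ and $\mu$ are partitions of
\begin{equation}\label{size}
 (p-1)\left(\tbinom t2+t^2\right)+p\,(|\xi|+t\eta_1).
\end{equation}
We will compute $d(\lambda,\mu)$ in terms of $K$.

For a space $E$ with basis $y_1,\dots,y_r$, the \emph{Cartier operator}
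\[
 c_E:S(E)\longrightarrow(\det E)^{p-1}\otimes S(E)^{[1]}
\]
sends $y^{p\omega+(p-1)\one}$ to $y^{\omega}$ and kills all other monomials. It is $\GL(E)$-equivariant. Indeed, its kernel is the span of all partial derivatives, which is stable. The quotient is free of rank one over $F[y_1^p,\dots,y_r^p]$, and its component of lowest degree is the line spanned by $(y_1\cdots y_r)^{p-1}$.

Let $U=\langle e_1,\dots,e_t\rangle$ and $V_j=\langle e_{j+1},\dots,e_N\rangle$. For a $K$-module $X$ define the $\GL(V_j)$-module
\[
 \cH_j(X)=(X\otimes R(V_j))^K .
\]
Every $X$ below is a direct sum of finite-dimensional homogeneous components, and all arguments apply degree by degree. By (F3) and (F5), $\cH_j$ is exact on modules with a good filtration. It takes $\Delta(\nu)^*$ to $\nabla(\nu)$ if $\nu_t\ge0$, and to zero otherwise. Put
\[
 X_j=\Delta(\zeta^j)^*\otimes\bigl(\Delta(\gamma)^*\otimes S(W)^{\otimes j}\bigr)^{[1]}.
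\]
By (F3) and (F6), $X_j$ has a good filtration with factors $\Delta(\nu)^*$, where $\nu\equiv\zeta^j$. Also $\cH_0(X_0)=\nabla(\lambda)$. The map $1\otimes c_W:X_j\otimes S(W)\to X_{j+1}$ induces
\begin{equation}\label{step}
 \cH_j(X_j)=\cH_{j+1}(X_j\otimes S(W))\longrightarrow\cH_{j+1}(X_{j+1}).
\end{equation}
Let $\pi:\nabla(\lambda)\to\cH_t(X_t)$ be the composite of these maps.

\begin{lemma}\label{top}
The map $\pi$ is onto, and every $\mu$-functional on $\nabla(\lambda)$ factors through it.
\end{lemma}

\begin{proof}
Let $Y=X_j\otimes\ker c_W$ be the kernel of $1\otimes c_W$. No weight $\omega$ of $\ker c_W$ satisfies $\omega\equiv(p-1)\one$. By Brauer's formula \cite[II.5.8]{Jan}, the character of $Y^*$ is a sum of Weyl characters $\chi(\zeta^j+p\omega'-\omega)$ with such $\omega$. None of the weights $\zeta^j+p\omega'-\omega$ is congruent to $\zeta^{j+1}$.

All entries of $\zeta^{j+1}+\rho$ are congruent to one another. So the weights congruent to $\zeta^{j+1}$ form a union of linkage classes. By the linkage principle \cite[II.6.13, II.6.17]{Jan}, $Y$ and $X_{j+1}$ have no block in common. Hence $X_j\otimes S(W)\cong X_{j+1}\oplus Y$. Thus \eqref{step} is onto. Its kernel $\cH_{j+1}(Y)$ has a good filtration with factors $\nabla(\nu)$, where $\ell(\nu)\le t$ and $\nu\not\equiv\zeta^{j+1}$.

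Put $\mu^{j+1}=(\mu_{j+2},\mu_{j+3},\dots)$. It is congruent to
\[
 \bigl((t(p-1))^{t-j-1},\sigma_1,\sigma_2,\dots\bigr)=\sigma(\zeta^{j+1}+p\beta).
\]
By Lemma \ref{theta} it therefore has the same $p$-core as $\zeta^{j+1}$. On an abacus with $t$ beads this core has all its beads on one runner. So every partition with this core and at most $t$ parts is congruent to $\zeta^{j+1}$. By (F1), the kernel of \eqref{step} has no non-zero $\mu^{j+1}$-functional.

A $\mu$-functional for $G$ is a $\mu^{j+1}$-functional for $\GL(V_{j+1})$. So it descends through each of the maps \eqref{step} in turn.
\end{proof}

Let $\theta:R(V_t)\to\nabla(\kappa)$ be the map of Lemma \ref{theta}. For a $K$-module $Y$ it induces a map, natural in $Y$,
\[
 \theta_Y:\cH_t\bigl(\Delta(\zeta^t)^*\otimes Y^{[1]}\bigr)\longrightarrow
 \bigl(\Delta(\zeta^t)^*\otimes Y^{[1]}\otimes\nabla(\kappa)\bigr)^K
 \cong\bigl((Y\otimes\nabla(\beta))^K\bigr)^{[1]}.
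\]
The isomorphism comes from (F6), by first taking fixed points under the Frobenius kernel.

\begin{lemma}\label{bottom}
If $Y$ has a good filtration, then $\theta_Y$ is onto, and every $\sigma$-functional on its source factors through it.
\end{lemma}

\begin{proof}
Let $Q(Y)$ be the largest quotient of the source on which $B\cap\GL(V_t)$ acts by the character $\sigma$. By Lemma \ref{theta}(2), $\theta_Y$ factors through $Q(Y)$. We must show that the induced map is bijective.

On short exact sequences of modules with good filtrations, $Q$ is right exact and the target of $\theta_Y$ is exact. By the snake lemma it suffices to treat $Y=\Delta(\nu)^*$. The source is then $\nabla(\zeta^t+p\nu)$ or zero. If $\nu\ne\beta$, then $Q(Y)=0$ by Lemma \ref{spaced}, and the target is zero as well. If $\nu=\beta$, both spaces are one-dimensional, and the map is non-zero by Lemma \ref{theta}(3).
\end{proof}

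\begin{theorem}\label{tensor}
For the partitions \eqref{pair},
\[
 d(\lambda,\mu)=\dim\Hom_K(\nabla(\xi)\otimes\nabla(\eta),\nabla(\alpha))\ \ge\ c(\alpha;\xi,\eta).
\]
\end{theorem}

\begin{proof}
Take $Y=\Delta(\gamma)^*\otimes R(U)$ and $\Pi=\theta_Y\pi$. By Lemmas \ref{top} and \ref{bottom}, $\Pi$ is onto and every $\mu$-functional factors through it. The $t$ copies of $c_W$ together form $c_{W\otimes U}$. So $\Pi$ is the restriction to $K$-fixed points of the map $1\otimes c_{W\otimes U}\otimes\theta$ on $\Delta(\lambda)^*\otimes R(U)\otimes R(V_t)$. It is therefore a $\GL(U)$-homomorphism onto
\[
 (\det U)^{t(p-1)}\otimes Z^{[1]},\qquad Z=\bigl(\Delta(\gamma)^*\otimes\nabla(\beta)\otimes R(U)\bigr)^K.
\]
The group $B\cap\GL(V_t)$ acts through $\Pi$ by the character $\sigma$.

Now consider the unipotent subgroup of $B$ that fixes $V_t$ and $V/V_t$ pointwise. Its elements replace each variable $x$ of $R(U)$ by $x+y$, where $y$ is a linear form in $R(V_t)$. We have $y^p\in I$. Thus for $0\le r<p$,
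\[
 (x+y)^{pq+r}=x^{pq}(x+y)^r\quad\text{modulo }I.
\]
On the right, the part in which the exponent of $x$ is congruent to $p-1$ is $x^{pq+r}$ if $r=p-1$, and is zero otherwise. Since $\theta(I)=0$, the map $\Pi$ is invariant under this subgroup.

The three groups $B\cap\GL(U)$, $B\cap\GL(V_t)$ and this unipotent subgroup generate $B$. So the $\mu$-functionals on $\nabla(\lambda)$ correspond to the $p\alpha$-functionals on $Z^{[1]}$, and hence to the $\alpha$-functionals on $Z$. We have
\[
 \Delta(\gamma)^*\otimes\nabla(\beta)\cong(\Delta(\xi)\otimes\Delta(\eta))^*.
\]
Since $\dim U=t$, the module $Z=\Hom_K(\Delta(\xi)\otimes\Delta(\eta),R(U))$ is the contravariant dual $\nabla(\xi)\otimes\nabla(\eta)$. This proves the equality.

The last Hom-space is the solution space of a system of linear equations defined over $\mathbb Z$. Its dimension is at least the dimension in characteristic zero, which is $c(\alpha;\xi,\eta)$.
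\end{proof}

\section{Large and Prescribed Multiplicities}

It remains to choose $\xi,\eta,\alpha$. Littlewood--Richardson coefficients are well known to be exponentially large \cite{PPY}. We need a version that controls the number of rows.

\begin{lemma}\label{big}
For $t\ge2$ there is a partition $\alpha$ with at most $t$ parts such that $c(\alpha;3\rho,2\rho)\ge2^{\binom t2-6t}$.
\end{lemma}

\begin{proof}
Weyl's formula gives
\[
 \dim\nabla(\alpha)=\prod_{i<j}\Bigl(1+\frac{\alpha_i-\alpha_j}{j-i}\Bigr).
\]
Thus $\nabla(3\rho)\otimes\nabla(2\rho)$ has dimension $12^{\binom t2}$. Every $\alpha$ that occurs in it is dominated by $5\rho$, so there are at most $2^{6t}$ such $\alpha$. In the linear form $\sum_{i<j}(\alpha_i-\alpha_j)/(j-i)$, the coefficient of $\alpha_i$ decreases with $i$. So the form is at most its value $5\binom t2$ at $5\rho$. The inequality of arithmetic and geometric means gives $\dim\nabla(\alpha)\le6^{\binom t2}$. Now compare dimensions.
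\end{proof}

For $k\ge2$, let $s(k)$ be the least sum of the partial quotients of a reduced fraction $u/k$ with $0<u<k$. The use of continued fractions to attain a prescribed count follows the work of Kravitz and Sah \cite{KS} and of Chan and Pak \cite{CP} on linear extensions. Here we must also prevent extra homomorphisms in characteristic $p$.

\begin{lemma}\label{fence}
Let $k\ge2$ and $t=s(k)+1$. There are partitions $\xi,\eta,\alpha$ with at most $t$ parts such that $\xi_1+\eta_1\le2t$ and
\[
 \dim\Hom_K(\nabla(\xi)\otimes\nabla(\eta),\nabla(\alpha))=k.
\]
\end{lemma}

\begin{proof}
Choose $u$ attaining $s(k)$. The subtractive Euclidean algorithm takes $(u,k-u)$ to $(1,1)$ in $t-3$ steps. So $(u,k-u)=(1,1)M_2\cdots M_{t-2}$, where each $M_i$ is one of
\[
 M^+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M^-=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Consequently $k$ is the number of sequences $(z_2,\dots,z_{t-1})$ of zeros and ones such that
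\begin{equation}\label{zig}
 z_i\le z_{i+1}\ \text{ if }M_i=M^+,\qquad z_i\ge z_{i+1}\ \text{ if }M_i=M^-.
\end{equation}

Consecutive members of $\{0,2,\dots,2\lfloor p/2\rfloor-2\}+p\mathbb Z$ differ by $2$ or $3$. Let the numbers $\alpha_i-i$, for $1\le i\le t$, be consecutive members of a translate of this set, in decreasing order, with $\alpha_t=1$. Then $g_i=\alpha_i-\alpha_{i+1}\in\{1,2\}$ for $i<t$, and
\begin{equation}\label{res}
 \alpha_i-i+1\not\equiv\alpha_j-j\qquad(1\le i,j\le t).
\end{equation}
Put $\xi_t=\eta_t=0$ and
\[
 (\xi_i-\xi_{i+1},\ \eta_i-\eta_{i+1})=
 \begin{cases}
 (g_i,1)&\text{if }i=1\text{ or }i=t-1,\\
 (g_i,0)&\text{if }M_i=M^+,\\
 (0,g_i)&\text{if }M_i=M^-.
 \end{cases}
\]
Then $\xi+\eta=\alpha+(1,0,\dots,0,-1)$, so $\xi_1+\eta_1\le2t$.

We first count the Littlewood--Richardson tableaux of shape $\alpha/\xi$ and content $\eta$. Entries in row $i$ are at most $i$. For each $i<t$, the first $i$ rows have $\eta_1+\dots+\eta_i-1$ nodes, so exactly one entry that is at most $i$ lies below row $i$. Hence a tableau is given by a chain $1=i_0<i_1<\dots<i_r=t$. Row $i_m$ begins with the entry $i_{m-1}$ for $1\le m\le r$, and every other entry equals its row number. Put $z_i=1$ if $i$ is in the chain, and $z_i=0$ otherwise.

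Column strictness between rows $i$ and $i+1$ can fail only if $\xi_i=\xi_{i+1}$. It then holds exactly when $z_i\ge z_{i+1}$. When the last entry $i+1$ of row $i+1$ has been read, the letters $i$ and $i+1$ have occurred $\eta_i-z_i$ and $\eta_{i+1}-z_{i+1}$ times. So the lattice condition for these letters can fail only if $\eta_i=\eta_{i+1}$. It then holds exactly when $z_i\le z_{i+1}$, since any remaining letter $i+1$ is read after all the letters $i$. These are the conditions \eqref{zig}, and so $c(\alpha;\xi,\eta)=k$.

Now let $\nabla(\nu)$ be a factor in a good filtration of $\nabla(\xi)\otimes\nabla(\eta)$, with $d(\nu,\alpha)\ne0$. Then $\alpha\trianglelefteq\nu\trianglelefteq\xi+\eta$, so $|\nu_i-\alpha_i|\le1$ for all $i$. By (F1), the nodes added to $\alpha$ to obtain $\nu$ have the same multiset of residues as the nodes removed. By \eqref{res} this forces $\nu=\alpha$. Hence the Hom-space has dimension at most $k$. It has dimension at least $k$ by Theorem \ref{tensor}.
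\end{proof}

\section{Specht Module Homomorphisms}

We can now prove the main theorem. Let $d_p(n)$ be the maximum of $\dim\Hom_G(\Delta(\mu),\Delta(\lambda))$ over $\lambda,\mu\vdash n$.

\begin{theorem}\label{main}
For every prime $p$ and every $n\ge1$,
\[
 \frac{n}{10p}-4\sqrt{\frac np}\ \le\ \log_2 d_p(n)\ \le\ \frac{2n}p .
\]
If $p$ is odd then $h_p(n)=d_p(n)$. If $p=2$ then $d_2(n)\le h_2(n)\le4^n$.
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, Lemma \ref{two} and (F1), only the lower bound remains. Put $x=n/p$. The bound is trivial for $x\le1600$. Otherwise let $t=\lfloor\sqrt{x/5}\rfloor-1$. Apply Theorem \ref{tensor} with $\xi=3\rho$, $\eta=2\rho$ and the partition $\alpha$ of Lemma \ref{big}.

By \eqref{size}, the resulting partitions have size $n_0\le p(5t^2-4t)$. Also $\mu_1\le\lambda_1\le7pt$. Since $n\ge5p(t+1)^2$, we have $n-n_0\ge\lambda_1$. So we may put a new first row of length $n-n_0$ on both partitions. By (F2) this does not change the dimension. Therefore
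\[
 \log_2d_p(n)\ge\frac{t^2-13t}2\ge\frac x{10}-\frac{17}2\sqrt{\frac x5}\ge\frac x{10}-4\sqrt x.\qedhere
\]
\end{proof}

\begin{corollary}
There is an absolute constant $C$ with the following property. For every prime $p$ and every $k\ge2$, the least $n$ with $h_p(n)\ge k$ lies between $\frac14p\log_2k$ and $Cp\log_2k$.
\end{corollary}

Prescribing the dimension exactly, as in \cite{Dodge}, costs more. Let $m_p(k)$ be the least $n$ for which there are $\lambda,\mu\vdash n$ with $\dim\Hom_{F\Sigma_n}(S^\lambda,S^\mu)=k$. We use three results on continued fractions.
\begin{itemize}
\item For all $k\ge3$, $s(k)=O(\log k\log\log k)$; see \cite[Corollary 2]{ABH}.
\item For a set of $k$ of density one, some reduced $u/k$ has all its partial quotients at most $50$ \cite{BK}. For these $k$ we have $s(k)=O(\log k)$.
\item Zaremba's conjecture asserts the same for every $k$, with some absolute constant in place of $50$. A proof is given in the recent preprint of Zhang \cite{Zhang}, which builds on that of Shkredov \cite{Shk}. We use it only in part (3) below.
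\end{itemize}

\begin{theorem}\label{exact}
For every prime $p$ and every $k\ge2$,
\[
 m_p(k)\le4p\,(s(k)+1)^2.
\]
Moreover the following hold, with absolute implied constants.
\begin{enumerate}
\item For all $k\ge3$, $m_p(k)=O\bigl(p(\log k\log\log k)^2\bigr)$.
\item For a set of $k$ of density one, $\frac1{30}(\ln k)^2<m_p(k)=O\bigl(p(\log k)^2\bigr)$.
\item By Zhang's theorem, $m_p(k)=O\bigl(p(\log k)^2\bigr)$ for all $k\ge2$.
\end{enumerate}
The same statements hold for Weyl modules.
\end{theorem}

\begin{proof}
Lemma \ref{fence} and Theorem \ref{tensor} give $\lambda,\mu$ with $d(\lambda,\mu)=k$. We have $|\xi|+t\eta_1\le2t^2$, so their size \eqref{size} is at most $4pt^2$. Since $\lambda$ has distinct parts, (F1) gives the same dimension for Specht modules, even when $p=2$. All the upper bounds follow.

There are at most $e^{\pi\sqrt{2m/3}}$ partitions of $m$. So at most $ne^{2\pi\sqrt{2n/3}}$ different dimensions occur in degrees $1,\dots,n$. For $n\le(\ln X)^2/30$ this number is $O(X^{0.94})$. Hence only $o(X)$ integers $k\le X$ violate the lower bound in (2).
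\end{proof}

Two gaps remain in these estimates. The leading constants in Theorem \ref{main} differ by a factor of twenty, and we do not know whether $\frac1n\log h_p(n)$ converges. In Theorem \ref{exact} the order is optimal for fixed $p$, but we have not shown that the dependence on $p$ is optimal. Finally, a block of $F\Sigma_n$ has weight at most $n/p$, which suggests a refinement of Theorem \ref{upper} that we have not been able to prove.

\begin{problem}
Is there an absolute constant $C$ such that
\[
 \dim\Hom_{F\Sigma_n}(S^\lambda,S^\mu)\le C^w
\]
whenever $\lambda$ and $\mu$ lie in a block of weight $w$?
\end{problem}

By Theorem \ref{main}, such a bound would be optimal up to the value of $C$ in every positive characteristic.

\end{document}
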